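# Square-tiled surfaces and rigid curves: a proof by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that hyperelliptic square-tiled surfaces give infinitely many rigid curves on $\overline H_g$ and $\overline M_{0,2g+2}$. Their union is dense, and on $\overline H_g$ they span a single extremal ray of the cone of moving curves. We give an elementary proof that uses no general rigidity theorem. The curves lift to a projective space, where Lagrange interpolation shows that their logarithmic normal bundles are sums of negative line bundles. We also show that rigidity must be understood with the cusps preserved, since otherwise all these curves move.

## 1. Statement and earlier work

We work over $\mathbb C$. Fix $g\ge2$ and put
$$n=2g+2,\qquad X=\overline M_{0,n},\qquad D=X\setminus M_{0,n},\qquad Y=X/S_n\cong\overline H_g .$$
For $2\le k\le g+1$, let $D_k\subset Y$ be the divisor of curves with a node separating $k$ marked points from the others.

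Let $\mu=(2g-2)$ or $(g-1,g-1)$. The component $\mathcal H^{hyp}(\mu)$ consists of pairs $(C,\omega)$, where $C$ is hyperelliptic and $\omega$ is a holomorphic form of type $\mu$ whose zero set is a fibre of the hyperelliptic map.

Consider degree $d$ covers $p:C\to E$ of elliptic curves, branched only over the origin, with $(C,p^*dz)\in\mathcal H^{hyp}(\mu)$. Let $T$ be any component of their compactified Hurwitz curve, for any $d$, and let $h:T\to Y$ be the moduli map.

Ordering the Weierstrass points gives a smooth complete curve $\widehat T$ with an $S_n$-equivariant map to $X$. We call its connected components $f:B\to X$ the *pullbacks* of $T$. The *cusps* $S\subset B$ are the points where $E$ degenerates.

**Definition.** A *deformation* of $f$ consists of a smooth proper family of curves $\mathcal B\to\Delta$ over a disc with central fibre $B$, a union $\mathcal S$ of disjoint sections extending $S$, and a holomorphic map $F:\mathcal B\to X$ extending $f$, with $F(\mathcal B\setminus\mathcal S)\subset M_{0,n}$. The map $f$ is *rigid* if every deformation is isomorphic to the constant one after shrinking $\Delta$.

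For rigidity, $\overline H_g$ is regarded as an orbifold. Thus, after ordering the Weierstrass points, deformations of $T$ are $S_n$-equivariant deformations of $\widehat T\to X$.

This is rigidity in the sense of the theorems of McMullen and Möller that Chen invokes. The definition written in the arXiv version of [C] omits the condition on cusps. Section 5 shows that the theorem is false without that condition, and also false without the orbifold convention.

**Theorem.** Let $g\ge2$, and let $\mu=(2g-2)$ or $(g-1,g-1)$.

* **(A) Density.** The union of the curves $h(T)$ is dense in $Y$, and its preimage is dense in $X$, even in the classical topology. In particular there are infinitely many such curves.
* **(B) Rigidity.** Every $T$ is rigid on $\overline H_g$, and every pullback $f$ is rigid on $X$. So is every map from a smooth complete curve through which $f$ factors, such as the normalization of $f(B)$ or of the corresponding component of $T\times_YX$.
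* **(C) Extremity.** The curves $h(T)$ miss $D_3,\dots,D_{g+1}$. They all span the same extremal ray of the cone of moving curves of $Y$, dual to the face $\langle D_3,\dots,D_{g+1}\rangle$ of the effective cone. For $\mu=(2g-2)$, the pullbacks in which the zero has label $n$ also span one extremal ray of the cone of moving curves of $X$.

### Earlier work

Density, rigidity and extremity are Theorems 1.1, 1.2 and 1.5 of Chen [C]. There, rigidity on $X$ is asserted for infinitely many pullbacks when $g\ge3$. Chen's separate result on limits of slopes and Lyapunov exponents is not treated here.

Chen deduces rigidity from the rigidity of all Teichmüller curves, together with an argument for avoiding the branch locus of $X\to Y$. The general rigidity theorem is due to McMullen [Mc] and Möller [Mö]. McMullen's argument is short, but it rests on the Teichmüller–Kobayashi metric and on the rigidity of families of curves over a fixed base. Möller's uses variations of Hodge structure. More recently Serván [Se] gave another proof for covering constructions, using Weil–Petersson geometry. These results cover many more curves than ours does.

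For extremity, Chen uses an analysis of admissible covers, the Keel–McKernan description of the effective cone, and the duality theorem of Boucksom–Demailly–Păun–Peternell. Degenerate fibres over Teichmüller curves were later studied more generally in [CM].

### What is new

The proof below uses none of those results. Beyond basic facts about $\overline M_{0,n}$ and Hurwitz curves, its inputs are Koebe's quarter theorem and Riemann's bilinear relation. One lift of $B$ to a projective space gives both (B) and (C).

The proof also computes the logarithmic normal bundle, in formula (4). This gives infinitesimal rigidity of every pullback for every $g\ge2$, with no branch locus to avoid. Finally, Section 5 answers a question of Castravet and Tevelev [CT].

Several ingredients are classical or have close relatives:

* The frame in Lemma 1 is Saito's basis for the braid arrangement [Sa]. For $\mu=(2g-2)$, the projective space is Kapranov's model [K].
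* Lemma 3 is a variational formula of Rauch's type [R].
* Filtrations and splittings of the Hodge bundle analogous to (4) appear in [YZ, CY]. Hu and Zuo [HZ] characterize Teichmüller curves by the splitting of the logarithmic cotangent map.
* For (A) we follow Chen's use of rational periods, and we prove the fact about period coordinates that it needs.

## 2. The logarithmic tangent bundle of $X$

Put $m=n-1$ if $\mu=(2g-2)$, and $m=n$ if $\mu=(g-1,g-1)$. For $a\in\mathbb C^m$ write $P(x)=\prod_j(x-a_j)$. Define
$$W=\{a\in\mathbb C^m:\text{no three }a_j\text{ are equal}\},\qquad V=\Big\{a:\sum a_j=0\Big\},\qquad U=\mathbb P(W\cap V).$$
The complement of $U$ in the projective space $\mathbb P(V)$ has codimension two.

Given $a\in W$, mark the points $a_1,\dots,a_m$ on $\mathbb P^1$, and also $\infty$ if $m$ is odd. Replace each coincident pair by a rational tail carrying the two markings. This defines a morphism $\Phi:W\to X$. It is invariant under translation and scaling, so it induces a morphism $U\to X$, also written $\Phi$.

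Recall the usual chart of $X$ at such a point. Move three distinct marked points to $0,1,\infty$. The positions of the other $n-3$ points are local coordinates, and $D$ is the locus where two points coincide.

Hence $\Phi:W\to X$ is a submersion, and $\Phi^{-1}(D)$ is the union of the diagonals $a_j=a_l$. Its fibres are locally the orbits of the affine group if $m$ is odd, and of $\mathrm{PGL}_2$ if $m$ is even. Let $r\in\{2,3\}$ be the dimension of this group.

**Lemma 1.** *On $U$ there is a decomposition*
$$\Phi^*T_X(-\log D)\cong\bigoplus_{k=r}^{m-1}\mathcal O(1-k).$$
*Over $W\cap V$, the $k$-th summand is generated by the image of $\theta_k=\sum_j a_j^k\,\partial/\partial a_j$. Off the diagonals, the $\theta_{m-1}$-coefficient of a tangent vector $v=(v_j)$ is*
$$\sum_j \frac{v_j}{P'(a_j)}.\tag{1}$$

*Proof.* A holomorphic vector field $v$ on an open subset of $W$ is logarithmic precisely when $v_j=v_l$ along each diagonal $a_j=a_l$. In particular the $\theta_k$ are logarithmic.

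Given a logarithmic $v$, solve the interpolation problem $v_j=\sum_{k=0}^{m-1}c_ka_j^k$. By Cramer's rule, $c_k$ is a determinant divided by the Vandermonde determinant. The numerator has two equal rows along each diagonal, so $c_k$ is holomorphic. Thus $\theta_0,\dots,\theta_{m-1}$ is a frame of the logarithmic tangent bundle of $W$. Lagrange's formula gives (1) for the leading coefficient $c_{m-1}$.

The fields $\theta_0,\dots,\theta_{r-1}$ span the tangent spaces to the fibres of $\Phi$. The remaining ones therefore give a frame of $\Phi^*T_X(-\log D)$ on $W$. Restrict this frame to $W\cap V$. Since $\theta_k$ is homogeneous of degree $k-1$, it spans a copy of $\mathcal O(1-k)$ on $U$. ∎

## 3. The branch points of a square-tiled surface

Let $V^\circ\subset V$ be the set of points with distinct coordinates. For $a\in V^\circ$ put
$$C_a:\ y^2=P(x),\qquad \omega_a=dx/y .$$
The zero set $Z$ of $\omega_a$ is the fibre over $x=\infty$. Rescaling $x$ identifies $\omega_{\lambda a}$ with $\pm\lambda^{1-m/2}\omega_a$.

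It follows that every pair in $\mathcal H^{hyp}(\mu)$ is isomorphic to some $(C_a,\omega_a)$. Once the Weierstrass points are ordered, $a$ is unique up to an $(m-2)$-th root of unity. If $m$ is odd we give the zero the label $n$, which loses nothing by symmetry.

The derivative of $\omega_a$ in a direction $v\in V$, at fixed $x$, is
$$\eta_v=\frac12\sum_j\frac{v_j}{x-a_j}\,\frac{dx}{y}.\tag{2}$$
Its periods are the derivatives of those of $\omega_a$. It is holomorphic away from the points $(a_j,0)$. At such a point $y$ is a local coordinate, $x$ is an even function of $y$, and
$$\omega_a=\Big(\frac{2}{P'(a_j)}+O(y^2)\Big)dy,\qquad \eta_v=\Big(\frac{v_j}{y^2}+O(1)\Big)dy.\tag{3}$$
In particular $\eta_v$ has no residues.

Fix a pullback $f:B\to X$. Keep the monodromy of one of its covers fixed, and vary the target $E_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$. This gives a holomorphic family of covers $p_\tau$ over the upper half-plane $\mathbb H$. There are finitely many ordered covers of degree $d$, so $B\setminus S=\mathbb H/\Gamma$ with $\Gamma$ of finite index in $\mathrm{SL}_2(\mathbb Z)$.

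Since $\mathbb H$ is simply connected, there is a holomorphic map
$$a:\mathbb H\to V^\circ\qquad\text{with}\qquad p_\tau^*dz=\omega_{a(\tau)} .$$
Its projectivization descends to a map $\alpha:B\setminus S\to U$, and $f=\Phi\circ\alpha$.

After a change of basis of the lattice, any given cusp is $\tau\to i\infty$. Some translation in $\Gamma$ multiplies $a$ by a root of unity, so $a(\tau+w)=a(\tau)$ for some integer $w>0$. Thus $a$ is a holomorphic function of $t=e^{2\pi i\tau/w}$ for $0<|t|<1$.

**Lemma 2.** *The function $a$ extends holomorphically to $t=0$, and its value there lies in $W$. Hence $\alpha$ extends to a morphism $B\to U$.*

*Proof.* We first show that $a$ is bounded for $\operatorname{Im}\tau\ge1$.

The hyperelliptic involution $\iota$ negates $\omega_a$ and preserves $Z$, so it covers $z\mapsto-z$. The Weierstrass points therefore lie over 2-torsion points. The disc $|z|<1/2$ embeds in $E_\tau$ and contains no nonzero 2-torsion point.

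Let $\Omega$ be a component of the preimage of this disc containing a point of $Z$. It is a cyclic cover of the disc, branched only at the centre. If $m$ is odd, it has degree $m-2$ and $\iota$ acts on it by a half-turn. If $m$ is even, it has degree $(m-2)/2$ and is disjoint from $\iota\Omega$.

In both cases $x|_\Omega$ is a univalent meromorphic function of $\zeta=(2z)^{2/(m-2)}$ on $|\zeta|<1$, and it omits every $a_j$. Integrating $dz=dx/y$ shows that $|x|\sim c/|\zeta|$ as $\zeta\to0$, where $c>0$ depends only on $m$.

Koebe's theorem says that the image of a univalent function $\varphi$ on the unit disc with $\varphi(0)=0$ contains the disc of radius $|\varphi'(0)|/4$ about $0$. Applied to $\varphi=1/(x-a_1)$, it gives $|a_j-a_1|\le4c$. Since $\sum a_j=0$, the function $a$ is bounded, and so it extends to $t=0$.

Now suppose three coordinates of $a$ take the same value $x_0$ at $t=0$. For small $t$ we then have $|P(x)|\le K|x-x_0|^3$ on the annulus $|t|\le|x-x_0|\le1$, with $K$ independent of $t$. Computing the flat area of the cover in two ways gives
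$$\frac{d\,w}{2\pi}\log\frac1{|t|}=d\operatorname{Im}\tau=2\int_{\mathbb C}\frac{dA(x)}{|P(x)|}\ \ge\ \frac{4\pi}{K}\Big(\frac1{|t|}-1\Big).$$
This is impossible as $t\to0$. ∎

**Lemma 3.** *With $\dot a=da/d\tau$,*
$$\sum_j\frac{\dot a_j}{P'(a_j)}=\frac{d}{4\pi i}.$$

*Proof.* Let $e_1,e_2\in H^1(E_\tau,\mathbb Z)$ be dual to the lattice basis $1,\tau$. Then $[\omega_a]=p_\tau^*(e_1+\tau e_2)$. Differentiating gives $[\eta_{\dot a}]=p_\tau^*e_2$, so $[\omega_a]\cup[\eta_{\dot a}]=d$.

For a holomorphic form $\omega$ and a meromorphic form $\eta$ without residues, Riemann's bilinear relation states that
$$[\omega]\cup[\eta]=2\pi i\sum\operatorname{Res}(z\eta),$$
where $z$ is a local primitive of $\omega$ at each pole. By (3), the residue at $(a_j,0)$ is $2\dot a_j/P'(a_j)$. ∎

Since $\partial_\tau=(2\pi i/w)\,t\partial_t$, the vector $\dot a$ vanishes at $t=0$. Lemma 3 then forces two of the $a_j$ to coincide there. Thus $S=f^{-1}(D)$.

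## 4. Proof of the theorem

### (B) Rigidity

Put $L=\alpha^*\mathcal O(1)$. By Lemmas 1 and 2, the logarithmic differential of $f$ is a map
$$df:\ T_B(-S)\longrightarrow f^*T_X(-\log D)=\bigoplus_{k=r}^{m-1}L^{1-k}.$$
By (1) and Lemma 3, the $\theta_{m-1}$-coefficient of the image of $\partial_\tau$ is a nonzero constant. By continuity this also holds at a cusp, where $\partial_\tau$ is a constant multiple of the logarithmic field $t\partial_t$.

So the last component of $df$ is an isomorphism of line bundles. Hence $df$ vanishes nowhere, and its cokernel is
$$\boxed{\,N_f\cong\bigoplus_{k=r}^{m-2}L^{1-k}.\,}\tag{4}$$
The map $\alpha$ is nonconstant, so $\deg L>0$. Since $r\ge2$, every summand has negative degree. Therefore $H^0(B,N_f)=0$.

Rigidity follows by a standard argument, which we include. Let $(\mathcal B,\mathcal S,F)$ be a deformation with parameter $s$, and consider
$$dF:T_{\mathcal B}(-\log\mathcal S)\to F^*T_X(-\log D).$$
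After shrinking $\Delta$, its restriction to the vertical line bundle $T_{\mathcal B/\Delta}(-\mathcal S)$ vanishes nowhere. The cokernel of this restriction is a vector bundle $\mathcal N$ with $\mathcal N|_B=N_f$.

Local lifts of $\partial_s$ tangent to $\mathcal S$ differ by vertical fields. Their images under $dF$ therefore define a global section $\sigma$ of $\mathcal N$. If $\sigma\neq0$, dividing it by the largest possible power of $s$ and restricting to $B$ gives a nonzero section of $N_f$. So $\sigma=0$.

This means that $\partial_s$ has a unique lift $\xi$ that is tangent to $\mathcal S$ and satisfies $dF(\xi)=0$. The family is proper, so the flow of $\xi$ trivializes the deformation. Thus $f$ is rigid.

For an equivariant deformation of $\widehat T$, apply this to every component. By uniqueness, $\xi$ is $S_n$-invariant. The trivialization is therefore equivariant, and $T$ is rigid on $\overline H_g$.

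Finally, suppose $f=f'\circ q$, where $q:B\to B'$ is a map of smooth complete connected curves. The cusps of $B'$ are the points of $f'^{-1}(D)$. Since $df$ vanishes nowhere, neither do the logarithmic differentials $dq$ and $df'$. Hence $q^*N_{f'}=N_f$. So $H^0(B',N_{f'})=0$, and the same argument applies to $f'$. ∎

### (C) Extremity

Let $\psi:U\to Y$ be $\Phi$ followed by the quotient map. By construction, $\psi(U)$ contains the interior of $Y$, meets $D_2$, and misses $D_3,\dots,D_{g+1}$. By Lemma 2, $h(T)=\psi\alpha(B)$ misses these divisors too.

The finite quotient $Y$ is $\mathbb Q$-factorial. For a divisor $A$ on $Y$, let $e(A)$ be the degree of the closure of $\psi^*A$ in $\mathbb P(V)$. Then
$$A\cdot(\psi\alpha)_*[B]=e(A)\deg L .$$
A general line of $\mathbb P(V)$ lies in $U$, and its pushforward to $Y$ has intersection number $e(A)$ with $A$. So every $h(T)$ is numerically a positive multiple of the image of a general line. This is a moving class, because these images cover a dense subset of $Y$.

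For a prime divisor $A$ we have $e(A)\ge0$, with equality exactly when $A$ misses $\psi(U)$. This happens exactly when $A$ is one of $D_3,\dots,D_{g+1}$. So the face of the effective cone orthogonal to our ray is $\langle D_3,\dots,D_{g+1}\rangle$.

Since $M_{0,n}$ is open in an affine space, the boundary divisors generate $\operatorname{Pic}X$. Averaging over $S_n$ shows that $D_2,\dots,D_{g+1}$ span $N^1(Y)$. The curve classes orthogonal to $D_3,\dots,D_{g+1}$ therefore form a line. Each $D_k$ is nonnegative on the moving cone, so this line meets the cone in an extremal ray, which is ours.

If $m$ is odd, $\Phi:U\to X$ is étale and birational, hence an open embedding. Since $\operatorname{Pic}U=\mathbb Z$, the prime divisors of $X$ outside $U$ span a hyperplane in $N^1(X)$. The same argument then gives the assertion on $X$. ∎

### (A) Density

The group $H_1(C_a,Z;\mathbb Z)$ has rank $2g+|Z|-1=m-1=\dim V$. Integrating $\omega_a$ over a basis defines, locally on $V^\circ$, a holomorphic map to $\mathbb C^{m-1}$. We claim it is a local isomorphism.

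Suppose its derivative kills $v\in V$. Then $\eta_v=du$ for a meromorphic function $u$ vanishing on $Z$. This function is odd under $\iota$. By (3), its poles are at most simple and lie at the points $(a_j,0)$. Hence $uy$ is a polynomial in $x$.

Since $\sum v_j=0$, formula (2) gives $\eta_v=O(|x|^{-2-m/2})\,dx$ at infinity. So $uy=O(|x|^{-1})$. Thus $u=0$ and $v=0$, which proves the claim.

Consequently the points $a$ whose periods all lie in $\mathbb Q+i\mathbb Q$ are dense in $V^\circ$. For such a point, choose an integer $M>0$ clearing the denominators, and a point $o\in Z$. The map
$$C_a\to\mathbb C/(\mathbb Z+i\mathbb Z),\qquad b\mapsto M\int_o^b\omega_a,$$
is a cover ramified exactly at $Z$, and it sends $Z$ to the origin. So $\Phi(a)$ lies on a pullback of some $T$. Since $\Phi(V^\circ)=M_{0,n}$, these pullbacks are dense in $X$, and their images are dense in $Y$. ∎

## 5. Both conventions in the definition of rigidity are necessary

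**Proposition.** *If the condition on cusps is dropped, every pullback $f:B\to X$ belongs to an irreducible family of maps $B\to X$ whose images cover a dense subset of $X$.*

*Proof.* Since $B$ is complete, the set of $\gamma\in\mathrm{PGL}(V)$ with $\gamma\alpha(B)\subset U$ is Zariski open. By Lemma 2 it contains the identity. The maps $\Phi\circ\gamma\circ\alpha$ form the required family, because $\mathrm{PGL}(V)$ is transitive on $\mathbb P(V)$ and $\Phi$ is dominant. ∎

For $\mu=(2g-2)$ the map $\Phi:U\to X$ is an open embedding, so this argument applies to every map from a complete curve onto $f(B)$. Thus the rigidity statement without the condition on cusps fails for every $g\ge2$.

Castravet and Tevelev [CT, §1] raised the problem of deciding whether Chen's curves are rigid in the strong sense of Keel and McKernan, which places no condition on intersections with the boundary. The proposition shows that none of them is, for either $\mu$.

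The orbifold convention is needed already for $g=2$. By the invariant theory of binary sextics [I], the coarse space $Y\setminus D_3$ is $\mathbb P(2,4,6,10)$ minus a point, and $D_2$ is a coordinate hyperplane. Elements of the diagonal torus near the identity deform each $h:T\to Y$ while preserving its cusps. Only finitely many irreducible curves are invariant under the torus, so by (A) infinitely many of these deformations are nontrivial.
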